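\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TC}{\hat T_{C}}
\newcommand{\TP}{\hat T_{PML}}
\newcommand{\cell}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}

\title{Context Tree Selection: The Optimal Over-estimation Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garivier and Leonardi showed that, from $n$ observations over an alphabet $A$, algorithm Context and penalized maximum likelihood over-estimate the context tree with probability at most of order $n^2\exp(-\delta/|A|^2)$, where $\delta$ is the threshold or the penalty per leaf. We prove that, up to a power of $\delta$, this probability is at most $ne^{-\delta}$ for penalized maximum likelihood and at most $n^{3/2}e^{-\delta}$ for algorithm Context. The process is only assumed stationary, and the height of the trees is unrestricted. None of these exponents can be improved. More precisely, we compute the exact worst-case exponent of both estimators, for every alphabet, throughout the range $\delta\to\infty$, $\delta=o(n)$. We also show that, to first order, $\log n$ is the smallest threshold for which algorithm Context with unrestricted height is strongly consistent for all stationary ergodic processes.
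\end{abstract}

\noindent\emph{Keywords:} algorithm Context, penalized maximum likelihood, variable length Markov chains, error exponents, deviation inequalities.

\section{Introduction}

The context tree $T_0$ of a stationary process records how much of each past is needed to predict the next symbol. It was introduced by Rissanen \cite{Ris}, together with a pruning method for estimating it, the algorithm Context. The other standard estimator is penalized maximum likelihood (PML). Each has one tuning parameter $\delta$: the pruning threshold in the first case, the penalty per leaf in the second.

Consistency has been studied at length. For versions of algorithm Context, it was proved under non-nullness and mixing conditions in \cite{BW,DGG}; the threshold in \cite{BW} is a multiple of $\log n$ that grows with the alphabet. For the Bayesian Information Criterion it was proved by Csisz\'ar and Talata \cite{CT}, and their restriction on the height was later removed \cite{Gar06,TD}. Smaller penalties are studied in \cite{vH} for the related problem of Markov order estimation.

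Finite-sample bounds were first obtained under mixing conditions \cite{GMS,GaL,Leo}. Garivier and Leonardi \cite{GL} then found that over-estimation can be controlled without such conditions: for both estimators,
\begin{equation}\label{eq:GL}
\P(\hat T\npreceq T_0)\;\le\; e\,(\delta\log n+|A|^2)\,n^2\exp(-\delta/|A|^2).
\end{equation}
This bound tends to zero only when $\delta$ exceeds $2|A|^2\log n$. The deviation inequalities behind it were developed further in \cite{Gar13}, and were used in \cite{GalL} to construct lower confidence bounds for $T_0$. Mixture martingales \cite{Rob,KK} can remove the divisor $|A|^2$ from the exponent. They leave the factor $n^2$, which counts the words in the sample. We know of no earlier distribution-free bound with a smaller power of $n$, and of no matching lower bound.

In this article we determine the optimal exponents in \eqref{eq:GL}. Although $\TP$ and $\TC$ satisfy the same bound there, their worst cases differ. For PML the factor $n^2$ can be replaced by $n$. One might expect the same of algorithm Context, and we prove it when the positive transition probabilities are bounded below. In general it is false, and the right factor is $n^{3/2}$. The worst-case critical values of $\delta$ are therefore $\log n$ and $\frac32\log n$, whatever the alphabet. Beyond these values we find the exact rate of decay, which for algorithm Context on two letters contains an additional arithmetic term.

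The bound for algorithm Context rests on two facts about strings: few words are followed by two different symbols, and few words are frequent. The bound for PML rests on a comparison between the expected number of visits to a context under the true law and under an alternative. The lower bounds use explicit processes which wait for a rare event and then repeat the past that preceded it.

Section~\ref{sec:not} defines the estimators and states the results, which are proved in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:disc}. Appendix~A contains the martingale inequalities and Appendix~B the combinatorial lemmas.

\section{Notations and results}\label{sec:not}

Let $A=\{0,1,\dots,m-1\}$ with $m\ge2$. Let $\{X_t:t\in\Z\}$ be a stationary process over $A$, and $\F_t=\sigma(X_u:u\le t)$. We write $s\preceq w$ if $s$ is a suffix of $w$, and put $p(w)=\P(X_1^{|w|}=w)$ and $p(a|w)=p(wa)/p(w)$. The Kullback--Leibler divergence is denoted by $D(\cdot\,;\cdot)$.

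A \emph{tree} is a set of words or left-infinite sequences, its \emph{leaves}, none of which is a proper suffix of another. The finite proper suffixes of the leaves are its \emph{internal nodes}. We write $T\preceq T'$ if every leaf of $T$ is a suffix of a leaf of $T'$. The tree $T|_K$ is obtained by replacing each leaf longer than $K$ by its suffix of length $K$.

Following \cite{MW}, we call $w$ a \emph{memory word} if $p(w)>0$ and $p(\cdot|v)=p(\cdot|w)$ for all $v\succeq w$ with $p(v)>0$. A \emph{finite context} is a memory word none of whose proper suffixes is a memory word. An \emph{infinite context} is a left-infinite sequence whose finite suffixes have positive probability and are not memory words. The contexts form the tree $T_0$. Its internal nodes are the words of positive probability that are not memory words.

A time $t\ge1$ is a \emph{visit} to $w$ if $X_{t-|w|}^{t-1}=w$, and $X_t$ is the \emph{outcome} of this visit. At a visit to a memory word $w$, the law of $X_t$ given $\F_{t-1}$ is $p(\cdot|w)$, by martingale convergence. Let $N_n(w)$ be the number of visits to $w$ in $[1,n]$, let $N_n(w,a)$ be the number of those with outcome $a$, and set $\hat p_n(a|w)=N_n(w,a)/N_n(w)$.

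Fix a maximal height $d\in\{1,2,\dots,\infty\}$ and a number $\delta>0$. As in \cite{GL}, the $d$ symbols preceding $X_1$ are observed. A finite tree is \emph{acceptable} if its leaves have length at most $d$, each leaf is visited in $[1,n]$, and each $t\in[1,n]$ is a visit to a leaf. Such a tree is determined by its internal nodes. These can be any finite suffix-closed set of visited words of length less than $d$. For an acceptable $\hat T$, almost surely,
\[
\hat T\npreceq T_0\iff\text{some internal node of $\hat T$ is a memory word.}
\]
This event is called \emph{over-estimation}.

\subsection{The algorithm Context}

Rissanen's discrepancy at the word $w$ is
\[
\Delta_n(w)=\sum_{b\in A}N_n(bw)\,D\big(\hat p_n(\cdot|bw);\hat p_n(\cdot|w)\big).
\]
The estimator $\TC$ is the acceptable tree whose internal nodes are the suffixes of the words $w$ with $|w|<d$ and $\Delta_n(w)\ge\delta$.

\subsection{The penalized maximum likelihood criterion}

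The estimator $\TP$ is the smallest acceptable tree that maximizes
\[
\sum_{v\in T}\sum_{a\in A}N_n(v,a)\log\hat p_n(a|v)-\delta|T|.
\]
It is the tree computed by the recursion of \cite{CT,GL}. Let $\nu_n(w)$ be the number of symbols $b$ with $N_n(bw)\ge1$. Up to a term that does not depend on $T$, the criterion equals
\begin{equation}\label{eq:crit}
\sum_{w\text{ internal node of }T}\big[\Delta_n(w)-\delta(\nu_n(w)-1)\big],
\end{equation}
which shows that a smallest maximizer exists. We use two consequences of \eqref{eq:crit}.
\begin{itemize}
\item[(F1)] An internal node $w$ of $\TP$ whose children are all leaves has a positive term in \eqref{eq:crit}. Hence $\nu_n(w)\ge2$ and $\Delta_n(w)>\delta$. In particular $\TP\preceq\TC$, as was shown in \cite{GL}.
\item[(F2)] If $|w|<d$ and $\Delta_n(w)>m(|w|+1)\delta$, then $w$ is an internal node of both estimators. Otherwise, making $w$ and its suffixes internal would increase \eqref{eq:crit}.
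\end{itemize}

\subsection{Results}

Throughout, $\gamma=m^2/2+m+1$, and $C$ denotes a constant that depends only on $m$ and may change from line to line. For a memory word $w$, let $p_*(w)$ be the smallest positive value of $p(\cdot|w)$. Let $p_*\in[0,1]$ be the infimum of these numbers, with $p_*=1$ if there is no memory word.

\begin{theorem}\label{th:upper}
For every stationary process, every $d\le\infty$, every $n\ge2$ and every $\delta\ge1$,
\begin{align}
\P(\TP\npreceq T_0)&\le C\,\delta^{\gamma}\,n\,e^{-\delta},\label{eq:upP}\\
\P(\TC\npreceq T_0)&\le C\,\delta^{\gamma}\,n\min\{\sqrt n,\;d,\;1/p_*\}\,e^{-\delta}.\label{eq:upC}
\end{align}
\end{theorem}

The next theorem describes the worst case. Take any $d=d_n\ge n$. Let $\pi_{PML}(n,\delta)$ and $\pi_C(n,\delta)$ be the suprema of the two probabilities above over all stationary ergodic processes on $A$. Define
\[
\psi(c)=\begin{cases}
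0&\text{if }c\le 3/2,\\
c-\frac32&\text{if }c>3/2\text{ and }m\ge3,\\
c-\frac32+\min\limits_{r=3,4,\dots}\big|\frac cr-\frac12\big|&\text{if }c>3/2\text{ and }m=2.
\end{cases}
\]

\begin{theorem}\label{th:exact}
Assume that $\delta_n\to\infty$, $\delta_n/n\to0$ and $\delta_n/\log n\to c\in[0,\infty]$. If $c<\infty$, then
\[
\pi_{PML}(n,\delta_n)=n^{-\max\{c-1,0\}+o(1)}\qquad\text{and}\qquad\pi_C(n,\delta_n)=n^{-\psi(c)+o(1)}.
\]
If $c=\infty$, both quantities equal $e^{-(1+o(1))\delta_n}$. Moreover, $\pi_{PML}(n,\delta_n)\to1$ if $c<1$, and $\pi_C(n,\delta_n)\to1$ if $c<3/2$.
\end{theorem}

\begin{rem}
On every alphabet, $\psi(c)=c-3/2$ when $2c\in\{3,4,\dots\}$. Thus a distribution-free bound of order $n^\alpha e^{-\beta\delta}$ for algorithm Context requires $\beta\le1$ and $\alpha\ge3\beta/2$. For PML it requires $\beta\le1$ and $\alpha\ge\beta$.
\end{rem}

Finally we consider a fixed process, with parameters $\delta_n$ and $d_n\to\infty$. The choice $d_n=\infty$ is allowed.

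\begin{theorem}\label{th:as}
\begin{enumerate}
\item If $\delta_n\ge\frac32\log n+(\gamma+2)\log\log n$ for large $n$, then for every stationary process $\TC\preceq T_0$ eventually almost surely. On the other hand, there is a binary stationary ergodic process for which $\TC\npreceq T_0$ infinitely often almost surely, whenever $\limsup\delta_n/\log n<3/2$ and $d_n\ge n$.
\item If $\delta_n\ge\log n+(\gamma+2)\log\log n$ for large $n$ and $\delta_n=o(n)$, then for every stationary ergodic process and every $K$,
\[
\TC|_K=\TP|_K=T_0|_K\quad\text{eventually almost surely.}
\]
On the other hand, for fair coin tossing $\P(\TC=T_0)\to0$ whenever $\limsup\delta_n/\log n<1$ and $d_n\ge\log_2n$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

Let $w$ be a memory word and $I$ a finite set of visits to $w$. Let $I_b\subset I$ consist of the visits to $bw$. Define
\[
\Lambda_w(I)=\max_\theta\sum_{t\in I}\log\frac{\theta(X_t)}{p(X_t|w)},\qquad\Gamma_w(I)=\sum_{b\in A}\Lambda_w(I_b),
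\]
where $\theta$ ranges over the distributions on $A$. The \emph{table} of $I$ has entry $n_{ba}$ equal to the number of $t\in I_b$ with outcome $a$. Denote its row sums, column sums and total by $n_{b\cdot}$, $n_{\cdot a}$ and $n_{\cdot\cdot}$, and put
\begin{equation}\label{eq:table}
\Delta=\sum_{n_{ba}>0}n_{ba}\log\frac{n_{ba}n_{\cdot\cdot}}{n_{b\cdot}n_{\cdot a}},\qquad
\rho=\max_{n_{ba}>0}\frac{n_{ba}n_{\cdot\cdot}}{n_{b\cdot}n_{\cdot a}}.
\end{equation}
Then $0\le\Delta=\Gamma_w(I)-\Lambda_w(I)\le\Gamma_w(I)$ and $\rho\le|I|$. When $I$ is the set of all visits in $[1,t]$, we have $\Delta=\Delta_t(w)$, and we write $\rho_t(w)$ and $\Lambda_t(w)$ for $\rho$ and $\Lambda_w(I)$.

\subsection{Proof of Theorem~\ref{th:upper}}

Both bounds are trivial if $\delta\le1+\log n$, so we assume $\delta>1+\log n$.

\paragraph{Algorithm Context.}
Since $\rho_n(w)\le N_n(w)$, every visited word has $\rho_n(w)\le\sqrt n$ or $N_n(w)\ge\sqrt n$. Hence \eqref{eq:upC} follows from the next proposition.

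\begin{prop}\label{prop:main}
Let $n\ge2$, $x>1+\log n$ and $M\ge1$. Fix one of the conditions
\[
\text{\rm(a) }|w|<M,\qquad\text{\rm(b) }N_t(w)\ge n/M,\qquad\text{\rm(c) }\rho_t(w)\le M,\qquad\text{\rm(d) }p_*(w)\ge1/M.
\]
The probability that some $t\le n$ and some memory word $w$ satisfy both this condition and $\Delta_t(w)\ge x$ is at most $Cx^\gamma nMe^{-x}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:long}, only words with $|w|<2n$ need be considered.

\emph{Conditions (a) and (b).} Let $\mathcal W$ be a deterministic set of memory words. Apply Lemma~\ref{lem:dev} to each $w\in\mathcal W$, with $\sigma$ the first visit to $w$ and $y=B=x$. This gives
\[
\P\big(\exists\,t\le n,\ w\in\mathcal W:\Delta_t(w)\ge x\big)\le Cx^\gamma e^{-x}\;\E\,\#\{w\in\mathcal W:N_n(w)\ge1\}.
\]
At most $2nM$ words with $|w|<M$ are visited, which proves (a). Case (b) with $M\ge n/2$ follows from (a) applied with $2n$ in place of $M$. If $M<n/2$ and $N_t(w)\ge n/M$, then two visits to $w$ are at distance at most $2M$, so $w$ has a period at most $2M$. By Lemma~\ref{lem:count}, at most $6nM$ such words are visited.

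\emph{Conditions (c) and (d).} Fix a memory word $w$. Let $a^*$ maximize $p(\cdot|w)$, and put $\eta=1-p(a^*|w)$. We may assume $\eta>0$, since otherwise $\Delta_t(w)=0$. Put $H=\lceil1/\eta\rceil$. Let $\sigma$ be the first visit to $w$ that comes after a visit with outcome other than $a^*$, or after $H+1$ visits. Then $\{\sigma=t\}\in\F_{t-1}$. Let $S_w$ be the event that the visits to $w$ in $[1,n]$ have at least two different outcomes. We claim that
\begin{equation}\label{eq:trigger}
\P(\sigma\le n)\le4\,\P(S_w).
\end{equation}
Indeed, $\sigma\le n$ implies one of the following three events.
\begin{itemize}
\item The first outcome is not $a^*$, and the second visit occurs by time $n$. The second outcome then differs from the first with conditional probability at least $1/2$. So this event has probability at most $2\P(S_w)$.
\item The first outcome is $a^*$, and another outcome occurs by time $n$. This implies $S_w$.
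\item The first $H+1$ visits occur by time $n$, all with outcome $a^*$. Let $q$ be the probability of this event. For $2\le j\le H+1$, with probability at least $\eta q$ the $j$th visit occurs by time $n$ and is the first whose outcome is not $a^*$. These $H$ events are disjoint and contained in $S_w$, so $q\le H\eta q\le\P(S_w)$.
\end{itemize}

Before $\sigma$ there are at most $H+1$ visits. At most one of them, which we call exceptional, has an outcome other than $a^*$. Adding a visit with outcome $a$ to a set $I$ increases $\Gamma_w(I)$ by at most $\log(1/p(a|w))$. The non-exceptional visits before $\sigma$ therefore contribute at most
\[
(H+1)\log\frac1{1-\eta}\le\frac3\eta\cdot\frac{\eta}{1-\eta}\le3m.
\]
Suppose that $\Delta_t(w)\ge x$. Under (d), the exceptional visit contributes at most $\log M$. Under (c) we delete it from the table, which lowers $\Delta$ by at most $\log M+2$ by Lemma~\ref{lem:table}. In both cases the set $I$ of visits in $[\sigma,t]$ satisfies
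\[
\Gamma_w(I)\ge y:=x-\log M-3m-2.
\]
If $y\le0$, the claimed bound is trivial. Otherwise Lemma~\ref{lem:dev} with $B=x$, together with \eqref{eq:trigger}, bounds the probability for this $w$ by $Cx^\gamma Me^{-x}\,\P(S_w)$. Finally, $\sum_{|w|<2n}\P(S_w)\le3n$ by Lemma~\ref{lem:count}.
\end{proof}

\paragraph{Penalized maximum likelihood.}
Let $\mathcal E$ be the event that $\Lambda_t(v)\ge2\delta$ for some $t\le n$ and some memory word $v$ with $|v|\le2n$. At most $n(2n+1)$ such words are visited. Lemma~\ref{lem:dev}, started at first visits, gives
\[
\P(\mathcal E)\le C\delta^\gamma n^2e^{-2\delta}\le C\delta^\gamma ne^{-\delta}.
\]
For each finite context $s$, let $\Theta_s$ be the set given by Lemma~\ref{lem:net} for $p(\cdot|s)$ and $B=2\delta$. There is a number $Q\le C\delta^{1+m/2}$ with $e^{3m}|\Theta_s|\le Q$ for all $s$. We may assume $Qne^{-\delta}\le1/2$, since otherwise \eqref{eq:upP} is trivial.

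The partition of the visits induced by $\TP$ depends on the whole sample. We cover it by predictable rules indexed by a few exceptional times, a device used in online learning \cite{BPS}. A \emph{scheme} consists of a finite context $s$, an integer $k\ge2$, times $1\le t_2<\dots<t_k\le n$, and distributions $\theta_1,\dots,\theta_k\in\Theta_s$. It assigns a class $j(t)$ to each visit $t$ to $s$, as follows.
\begin{itemize}
\item If $t=t_j$, then $j(t)=j$.
\item Otherwise, if $t<t_2$ or $t$ is the first visit, then $j(t)=1$.
\item In all other cases, $t$ takes the class of the earlier visit whose past shares the longest suffix with $X_{-\infty}^{t-1}$. Ties go to the earliest such visit.
\end{itemize}
The class $j(t)$ is $\F_{t-1}$-measurable. Let $\xi_t$ be the indicator that $t$ is a visit to $s$. Then
\[
Z_t=\prod_{u\le t:\ \xi_u=1}\frac{\theta_{j(u)}(X_u)}{p(X_u|s)}\qquad\text{and}\qquad
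W_t=\prod_{u\le t:\ \xi_u=1}\frac{\theta_{1}(X_u)}{p(X_u|s)}
\]
are martingales, and they coincide before time $t_2$.

We claim that over-estimation outside $\mathcal E$ implies, for some scheme,
\begin{equation}\label{eq:scheme}
\xi_{t_2}=1,\qquad W_{t_2-1}\le e^{2\delta},\qquad Z_n\ge e^{(k-1)\delta-3mk}.
\end{equation}
Indeed, some finite context $s$ is then an internal node of $\TP$. Let $v_1,\dots,v_k$ be the leaves with suffix $s$, in the order of their first visits $t_1<\dots<t_k$. By (F1) and Lemma~\ref{lem:long}, $k\ge2$ and $|v_j|\le2n$. Pruning the tree at $s$ decreases \eqref{eq:crit}, so
\[
\sum_{j=1}^k\Lambda_n(v_j)-\Lambda_n(s)>(k-1)\delta.
\]
Outside $\mathcal E$ we have $\Lambda_n(v_j)\le2\delta$. By Lemma~\ref{lem:net}, some $\theta_j\in\Theta_s$ attains the maximum defining $\Lambda_n(v_j)$ within $3m$. If $t$ is a visit to $v_j$ other than the first, then its past shares at least $|v_j|$ symbols with that of an earlier visit. The best earlier match is therefore also a visit to $v_j$. By induction, class $j$ consists exactly of the visits to $v_j$, which gives the bound on $Z_n$. Finally, $\log W_t\le\Lambda_t(s)\le2\delta$ for $t\le n$. This proves the claim.

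For a fixed scheme, the first two conditions in \eqref{eq:scheme} are $\F_{t_2-1}$-measurable. By Markov's inequality, \eqref{eq:scheme} has probability at most
\[
e^{3mk-(k-1)\delta}\;\E\big[\xi_{t_2}W_{t_2-1}\1\{W_{t_2-1}\le e^{2\delta}\}\big].
\]
There are at most $n^{k-2}$ choices of $t_3,\dots,t_k$. By Lemma~\ref{lem:occ}, the sum of the last expectation over $t_2$ is at most $(36+16\delta)\,\E N_n(s)$. Since $\sum_sN_n(s)\le n$, the sum over all schemes is at most
\[
(36+16\delta)\sum_{k\ge2}Q^kn^{k-1}e^{-(k-1)\delta}\le2(36+16\delta)\,Q^2ne^{-\delta}\le C\delta^{m+3}ne^{-\delta}.
\]
As $m+3\le\gamma$, this proves \eqref{eq:upP}.\qed

\subsection{Proof of Theorem~\ref{th:exact}}

The function $\pi_C(n,\cdot)$ is non-increasing and $\psi$ is continuous. When treating algorithm Context with $0<c<\infty$, we may therefore assume $\delta=c\log n$. For $c\ge3/2$ put
\[
\kappa=\max_{r=1,2,\dots}\min\{c/r,\,1-c/r\}\in(0,1/2].
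\]
The maximum is attained at some $r\ge3$, and $\psi(c)=c-1-\kappa$ when $m=2$.

\paragraph{Upper bounds.}
They follow from Theorem~\ref{th:upper}, except for algorithm Context with $m=2$ and $3/2<c<\infty$. In that case, by Proposition~\ref{prop:main}(c), the words with $\rho_n(w)\le n^\kappa$ contribute at most $n^{1+\kappa-c+o(1)}$. Every other word has $\rho_n(w)\in[M,2M)$ for one of the $O(\log n)$ values $M=2^jn^\kappa\le n$.

Fix such a value $M=n^\mu$, and let $r_M=\lceil\delta/(\log M+5)\rceil$. This integer is bounded uniformly in $n$ and $M$. By Lemma~\ref{lem:table}, $|\Delta_n(w)-r\log\rho_n(w)|\le4r$ for some integer $r\ge1$. Hence $\Delta_n(w)\ge\delta$ forces $r\ge r_M$, and so
\[
\Delta_n(w)\ge x:=\max\{\delta,\;r_M(\log M-4)\}=r_M\mu\log n+O(1).
\]
Since $N_n(w)\ge\rho_n(w)\ge M$, parts (b) and (c) of Proposition~\ref{prop:main} bound the probability of this event by $n^{1+\min\{\mu,1-\mu\}-r_M\mu+o(1)}$. Now $r_M\mu\ge c-o(1)$, so
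\[
\min\{\mu,1-\mu\}\le\kappa+|\mu-c/r_M|\le\kappa+r_M\mu-c+o(1).
\]
The estimates are uniform in $M$, and the total is at most $n^{1+\kappa-c+o(1)}$.

\paragraph{The processes used for the lower bounds.}
They are concatenations of four-letter \emph{cells}: the cells $\cell a=0a00$ for $a\in A$, and the cells $011y$ for $y\in\{0,1\}$. The word $011$ then occurs only at the beginning of a cell of the second kind. For a binary word $z$, write $\cell z=\cell{z_1}\cdots\cell{z_{|z|}}$. The \emph{segment} with \emph{flag} $f\in A$, \emph{label} $z$ and \emph{toss} $y$ is
\[
\cell f\,\cell z\,011y.
\]
All labels have the same length. Each toss is drawn afresh, from a law that depends only on its label. Thus every word of positive probability ending with $\cell z011$, for a label $z$, is a memory word.

Segments are grouped into independent \emph{episodes} indexed by $j\in\Z$. The episodes have a common length $\ell$, and their laws are periodic in $j$. A uniform random shift over one period makes the process stationary and ergodic. We argue conditionally on this shift.

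We shall use the moderate deviation estimate \cite[Theorem~3.7.1]{DZ}: if $\bar Y_N$ is the mean of $N$ fair bits, $x\to\infty$ and $x/N\to0$, then
\begin{equation}\label{eq:mdp}
\P\Big(\bar Y_N\ge\tfrac12+\tfrac12\sqrt{x/N}\Big)=e^{-(1+o(1))x/2}.
\end{equation}
Also, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\Delta_n(w)\ge\min\{N_n(0w),N_n(1w)\}\,\big(\hat p_n(1|1w)-\hat p_n(1|0w)\big)^2.
\end{equation}

\paragraph{Lower bound for PML.}
Write $\delta=\delta_n$, $h=\lceil\log_2(n/\delta)\rceil$ and $N=\lceil\delta h^2\rceil$. Let $z$ be the $h$-bit expansion of $j$ modulo $2^h$. Episode $j$ consists of three groups of $N$ segments:
\begin{itemize}
\item flag $0$, label $0z$ and fair tosses;
\item flag $1$, label $0z$ and fair tosses;
\item flag $0$, label $1z$ and tosses equal to $0$.
\end{itemize}
Its length is $\ell=12N(h+3)=o(n)$. For large $n$, the interval $[1,n]$ contains at least $n/(2\ell)$ complete episodes. It meets at most $2^h$ episodes, so their labels are distinct.

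Consider a complete episode, and put $u=00\cell z011$ and $w=0000u$. Then $w$ is a memory word. The visits to $0w$, $1w$ and $1u$ are the tosses of the first, second and third group respectively. The words $0u$, $00u$, $000u$ and $w$ have the same visits. Let $x=\delta+1$. By \eqref{eq:mdp}, with probability $e^{-(1+o(1))\delta}$,
\[
\hat p_n(1|1w)\ge\tfrac12+\tfrac12\sqrt{x/N}\qquad\text{and}\qquad\hat p_n(1|0w)\le\tfrac12-\tfrac12\sqrt{x/N}.
\]
On this event $\hat p_n(1|0u)\ge1/4$, and \eqref{eq:pinsker} gives $\Delta_n(w)>\delta$ and $\Delta_n(u)\ge N/16$. Since $|u|=4h+5$ and $h\to\infty$, (F2) shows that $u$ is an internal node of $\TP$. So is $w$: the words strictly between $u$ and $w$ contribute zero to \eqref{eq:crit}, while $w$ contributes $\Delta_n(w)-\delta>0$. The episodes are independent, hence
\[
\pi_C(n,\delta)\ge\pi_{PML}(n,\delta)\ge1-\big(1-e^{-(1+o(1))\delta}\big)^{n/(2\ell)}.
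\]
If $c<\infty$, then $n/\ell=n^{1-o(1)}$. This proves all the assertions on PML, and those on algorithm Context when $c=0$ or $c=\infty$.

\paragraph{Lower bound for algorithm Context.}
We use the following episode.

\begin{lemma}\label{lem:episode}
Fix an integer $r\ge3$. There are $c_r,C_r>0$ such that the following holds for all large $N$, all $1\le R\le N$ and all $L\ge2R$. There is an episode of at most $rL+6RN$ segments, with $L$ prescribed labels and Bernoulli$(1/N)$ tosses, which with probability at least
\[
c_r\min\{1,LN^{1-r}\}\,R/N
\]
contains a word $w$, ending with a label and $011$, whose visits in the episode have $\Delta\ge r\log N-C_r$.

If $m\ge3$ and $1\le N'\le N$, a variant achieves $\Delta\ge(r+1)\log N-\log N'-C_r$, with the probability bound multiplied by $N'/N$.
\end{lemma}

\begin{proof}
Number the labels $1,\dots,L$. A \emph{pass} $[i',i]$ with flag $f$ consists of segments with labels $i',\dots,i$ and fresh tosses. Its first segment has flag $f$ and the others have flag $0$. A pass is \emph{clean} if all its tosses before the last are $0$. It is \emph{lucky} if, in addition, the last toss is $1$. A pass with at most $R+1$ segments is clean with probability at least $(1-1/N)^N\ge1/4$.

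\emph{Step 1.} Emit $r-1$ passes $[1,L]$ with flag $0$. Call $i\in(R,L]$ \emph{good} if, in each of these passes, toss $i$ is $1$ and tosses $i-R,\dots,i-1$ are $0$. The number $V$ of good indices satisfies $\E V\ge(L/2)(4N)^{1-r}$. Two indices at distance at most $R$ are never both good, and at a larger distance the two events are independent. Hence $\E V^2\le\E V+(\E V)^2$, and $\P(V>0)\ge\frac12\min\{1,\E V\}$. If $V=0$, stop. Otherwise let $i$ be the smallest good index.

\emph{Step 2.} Emit the passes $[i-1,i],[i-2,i],\dots,[i-R,i]$ with flag $0$, ending this step at the first lucky one. If none is lucky, stop. A lucky pass occurs with probability at least $1-(1-1/(4N))^R\ge R/(8N)$. Call it $[i-J,i]$, and let $w$ be this pass without its first two symbols and its last symbol.

\emph{Step 3.} Emit $N$ passes $[i-J,i]$ with flag $1$. For large $N$, with probability at least $1/8$, their last tosses are all $0$ and at least $N/8$ of them are clean.

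An occurrence of $w$ is made of successive segments with labels $i-J,\dots,i$, and the symbol preceding it is the flag of the first segment. It cannot straddle two passes, because each pass starts with a label no larger than the last label of the previous pass. The unlucky passes of Step~2 do not contain the label $i-J$. Thus $0w$ has exactly $r$ visits, $r-1$ from Step~1 and one from Step~2, all with outcome $1$. The word $1w$ has at least $N/8$ visits, all with outcome $0$. Therefore $\Delta\ge r\log(N/(8r))$.

For the variant, emit in addition $N'$ passes $[i-J,i]$ with flag $2$. Each is lucky with a probability in $[1/(4N),1/N]$, so exactly one is lucky with probability at least $N'/(16N)$. The maximal log-likelihood of the outcomes of $2w$ is then at least $-\log N'-1$. That of the outcomes of $w$ is at most $-(r+1)\log(N/(8(r+1)))$. This gives the stated bound on $\Delta$.

The three steps use at most $(r-1)L$, $2RN$ and $4RN$ segments.
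\end{proof}

In episode $j$, let the $i$th label encode the pair $(j\bmod n,\,i)$ on $O(\log n)$ bits. Pad each episode with cells $\cell0$ to a common length $\ell=O((L+RN)\log n)$. In each case below, $\ell=O(n/\log n)$. The number of complete episodes in $[1,n]$ then tends to infinity, the episodes meeting $[1,n]$ have distinct labels, and $|w|<d$. So the quantity $\Delta$ of Lemma~\ref{lem:episode} is the discrepancy $\Delta_n(w)$ of a memory word.

If $c<3/2$, take $r=3$, $N=R=\lfloor\sqrt n/\log n\rfloor$ and $L=N^2$. Each episode independently produces $\Delta\ge(\frac32-o(1))\log n$ with probability at least $c_3$. Hence $\pi_C\to1$.

If $c\ge3/2$ and $m=2$, let $r\ge3$ attain $\kappa$, and put $\mu=c/r\in[\kappa,1-\kappa]$. Take
\begin{equation}\label{eq:param}
N=\lceil n^\mu\log n\rceil,\qquad R=\lfloor n^\kappa/\log^3n\rfloor,\qquad L=\lfloor n/\log^2n\rfloor.
\end{equation}
Then $r\log N-C_r\ge c\log n$ for large $n$. Since $(r-1)\mu\ge1$, a single episode gives
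\[
\pi_C\ge n^{1-(r-1)\mu+\kappa-\mu-o(1)}=n^{1+\kappa-c-o(1)}.
\]

If $c\ge3/2$ and $m\ge3$, use \eqref{eq:param} with $1/2$ in place of both $\mu$ and $\kappa$. Take the variant with $r=\lfloor2c\rfloor$ and $N'=\lceil n^{(r+1)/2-c}\rceil\le N$. Again $\Delta\ge c\log n$ for large $n$, and
\[
\pi_C\ge n^{1-(r-1)/2-o(1)}\,N'/N=n^{3/2-c-o(1)}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:as}}

\paragraph{Part 1.}
Apply Proposition~\ref{prop:main}(b) and (c) with $n=2^{j+1}$, $M=\sqrt n$ and
\[
x=\tfrac32\log2^j+(\gamma+2)\log\log2^j.
\]
The probability of over-estimation at some sample size in $[2^j,2^{j+1}]$ is $O(j^{-2})$. The Borel--Cantelli lemma gives the first assertion.

For the second, define an episode of \emph{level} $j\ge j_0$, with $j_0$ large, by Lemma~\ref{lem:episode} with $r=3$, $N=R=2^j$ and $L=4^j$. Its labels are the binary words of length $2j$ followed by $10^j$, so the end of a label identifies the level and the law of the toss. Pad it to a fixed length $\ell_j$ of order $j4^j$. Concatenate independent episodes whose levels are i.i.d., with probabilities proportional to $1/(j^2\ell_j)$. The mean length is finite. Take the stationary version, in which the episode covering time $0$ is length-biased and uniformly placed. It is ergodic, being a tower over an i.i.d.\ sequence.

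Let $n_j$ be the end of the first episode of level $j$ after the episode covering time $0$. By Wald's identity, the time from the end of the latter episode to $n_j$ has mean $O(j^2\ell_j)$. By Markov's inequality and the Borel--Cantelli lemma, $n_j\le j^4\ell_j$ eventually almost surely. These first episodes succeed independently, each with probability at least $c_3$, so infinitely many succeed. If $j$ is large and the episode succeeds, it contains all the visits to its word $w$ in $[1,n_j]$. Then $w$ is a memory word, $|w|<n_j$, and
\[
\Delta_{n_j}(w)\ge3j\log2-C_3\ge\big(\tfrac32-o(1)\big)\log n_j.
\]

\paragraph{Part 2.}
Suppose that a memory word of length less than $K$ is an internal node of either estimator. By (F1), $\Delta_n(w)\ge\delta_n$ for some $w$ that extends a context of length less than $K$. There are finitely many such contexts, so $p_*(w)\ge1/M$ for a constant $M$. Proposition~\ref{prop:main}(d), applied on dyadic blocks as above, shows that almost surely this happens only finitely often.

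Now let $v$ be an internal node of $T_0$. There are $w\succeq v$ and $b\in A$ with $p(bw)>0$ and $p(\cdot|bw)\ne p(\cdot|w)$. By the ergodic theorem, $\Delta_n(w)/n$ has a positive limit. By (F2), $v$ is eventually an internal node of both estimators. Finally, the visited words of length at most $K$ are eventually those of positive probability. The three truncated trees therefore coincide eventually almost surely.

For fair coin tossing, choose $c,\epsilon>0$ with $\limsup\delta_n/\log n<c<1-\epsilon$. Put $k=\lfloor(1-\epsilon)\log_2n\rfloor$, $N=\lfloor n2^{-k}\rfloor$ and $x=c\log n$, so that $N$ is of order $n^\epsilon$. As in \cite{Bil}, generate the sample by attaching an independent sequence of fair bits to each $v\in\{0,1\}^k$, and using its successive terms as the outcomes of the visits to $v$. Let $\bar Y_j(v)$ be the mean of its first $j$ terms. With probability tending to one, for all $v$,
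\[
|N_n(v)-N|\le N^{2/3}\qquad\text{and}\qquad\max_{|j-N|\le N^{2/3}}|\bar Y_j(v)-\bar Y_N(v)|\le N^{-1/2}.
\]
The first bound follows from Bernstein's inequality, because splitting the times modulo $k$ writes $N_n(v)$ as a sum of $k$ binomial variables. The second follows from Hoeffding's inequality, applied to the first $N$ terms with deviation $N^{3/5}$ and to the terms between $N$ and $j$ with deviation $N^{2/5}$. For each $v$, the failure probabilities decay faster than any power of $n$.

The events $\{\bar Y_N(1w)-\bar Y_N(0w)\ge\sqrt{x/N}\}$, for $w\in\{0,1\}^{k-1}$, are independent. By \eqref{eq:mdp}, each has probability at least $n^{-c-o(1)}$. Their number is of order $n^{1-\epsilon}$, so one of them occurs with probability tending to one. For that $w$, \eqref{eq:pinsker} gives
\[
\Delta_n(w)\ge(1-N^{-1/3})(\sqrt x-2)^2>\delta_n.
\]
Since $T_0$ is reduced to the empty word, $\TC\ne T_0$.\qed

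\section{Discussion}\label{sec:disc}

The inclusion $\TP\preceq\TC$ allows one to bound both estimators at once, but doing so can lose a factor $n^{1/2-o(1)}$ for PML. Algorithm Context keeps a node whose discrepancy is large, however many branchings lie above it. The process of Lemma~\ref{lem:episode} exploits this by trying about $\sqrt n$ suffixes of a single past. PML has to pay for each branching that these trials create.

The same process explains the arithmetic term in $\psi$. On two letters, the excess discrepancy comes from $r$ occurrences of a rare symbol, each worth about $\log\rho$. The worst case is $\rho\approx\sqrt n$, which is available only when $2c$ is an integer. A third letter provides a third row in the table, whose size can be adjusted freely.

Our results are sharp at the level of exponents. We have not optimized the constant $C$ or the power $\gamma$, and the coefficients of $\log\log n$ in the critical thresholds remain undetermined. In Theorem~\ref{th:as}(2), optimality is asserted only for algorithm Context with a height allowed to reach $\log_2n$. Smaller parameters can suffice for PML \cite{CT,Gar06,TD}, or when the height is bounded \cite{GL}.

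\appendix
\section*{Appendix A: Martingale deviation inequalities}
\renewcommand{\thesection}{A}\setcounter{equation}{0}

The first two lemmas are a discrete form of the method of mixtures \cite{Rob,KK}, arranged so that the martingale can start at a predictable time. Throughout, $n\ge2$.

\begin{lemma}\label{lem:net}
Let $p$ be a distribution on $A$ and $B\ge\max\{1,\log n\}$. There is a set $\Theta$ of at most $CB^{1+m/2}$ distributions with the same support as $p$ such that, for every integer $0\le N\le n$ and every distribution $q\ll p$,
\[
\max_{\theta\in\Theta}N\sum_aq(a)\log\frac{\theta(a)}{p(a)}\ge\min\{ND(q;p),B\}-3m.
\]
\end{lemma}

\begin{proof}
Restrict $A$ to the support of $p$. Let $\Theta$ consist of $p$ and of all distributions $\theta(a)=z_a^2/\sum_bz_b^2$, where the $z_a$ are positive integers satisfying $|z_a-\sqrt{up(a)}|\le\sqrt{2B}+1$ for all $a$, for some power of two $1\le u<2n$. Then
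\[
|\Theta|\le1+(2+\log_2n)(2\sqrt{2B}+3)^m\le CB^{1+m/2}.
\]

Suppose first that $N\ge1$ and $ND(q;p)\le B$. Take $N\le u<2N$, $y_a=\sqrt{uq(a)}$ and $z_a=\lfloor y_a\rfloor+1$. Since $\sum_a(\sqrt{q(a)}-\sqrt{p(a)})^2\le D(q;p)$, the corresponding $\theta$ is in $\Theta$. Using $\log x\le x-1$ twice,
\[
uD(q;\theta)\le\sum_a\Big[2y_a^2\Big(\frac{y_a}{z_a}-1\Big)+z_a^2-y_a^2\Big]=\sum_a(z_a-y_a)^2\Big(1+\frac{2y_a}{z_a}\Big)\le3m.
\]
The expression to be maximized equals $ND(q;p)-ND(q;\theta)$, so the claim follows.

Suppose now that $ND(q;p)>B$. If $B\le3m$, take $\theta=p$. Otherwise choose $q'$ on the segment $[p,q]$ with $ND(q';p)=B$, and take the $\theta$ found above for $q'$. The expression is linear in $q$, non-positive at $p$, and at least $B-3m>0$ at $q'$. It is therefore at least $B-3m$ at $q$.
\end{proof}

\begin{lemma}\label{lem:dev}
Let $w$ be a memory word, and let $\sigma\ge1$ be a random time with $\{\sigma=t\}\in\F_{t-1}$ for all $t$. Let $I(t)$ be the set of visits to $w$ in $[\sigma,t]$. If $B\ge\max\{1,\log n\}$ and $0<y\le B$, then
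\[
\P\big(\exists\,t\le n:\Gamma_w(I(t))\ge y\big)\le CB^{\gamma}e^{-y}\,\P(\sigma\le n).
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be given by Lemma~\ref{lem:net} for $p(\cdot|w)$. If $\Gamma_w(I(t))\ge y$, then $\sigma\le n$ and $\sum_b\min\{\Lambda_w(I(t)_b),B\}\ge y$. Hence, for some $(\theta_b)_{b\in A}\in\Theta^m$,
\[
\prod_{b\in A}\;\prod_{u\in I(t)_b}\frac{\theta_b(X_u)}{p(X_u|w)}\ge e^{y-3m^2}.
\]
Fix $(\theta_b)$. Conditionally on $\F_{\sigma-1}$, this product is a non-negative martingale starting from $1$. By the maximal inequality, it reaches that level with conditional probability at most $e^{3m^2-y}$. There are at most $CB^{m+m^2/2}$ choices of $(\theta_b)$.
\end{proof}

The next lemma says that the expected number of visits under an alternative law, counted while the likelihood ratio is at most $e^B$, exceeds the true expected number by a factor $O(1+B)$ at most. Its first step is an instance of the subadditivity of the squared Hellinger distance; compare \cite[Lemma~D.2]{FHQR}.

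\begin{lemma}\label{lem:occ}
Let $s$ be a memory word, and let $\theta$ have the same support as $p(\cdot|s)$. Let $\xi_t$ be the indicator of a visit to $s$, and let $W_t=\prod_{u\le t:\,\xi_u=1}\theta(X_u)/p(X_u|s)$. For every $B\ge0$,
\[
\E\sum_{t=1}^n\xi_tW_{t-1}\1\{W_{t-1}\le e^B\}\le(36+8B)\,\E N_n(s).
\]
\end{lemma}

\begin{proof}
We may assume that $h=1-\sum_a\sqrt{\theta(a)p(a|s)}$ is positive, since otherwise $W_t\equiv1$. Let $\tau$ be the first $t\le n$ with $W_t>4$, and $\tau=n$ if there is none. The terms with $t\le\tau$ contribute at most $4\,\E N_n(s)$.

We have $\E W_\tau=1$ and $\E[\sqrt{W_t}\,|\,\F_{t-1}]=(1-h\xi_t)\sqrt{W_{t-1}}$. Therefore
\[
\E(\sqrt{W_\tau}-1)^2=2-2\,\E\sqrt{W_\tau}=2h\,\E\sum_{t\le\tau}\xi_t\sqrt{W_{t-1}}\le4h\,\E N_n(s).
\]
Since $x\le4(\sqrt x-1)^2$ for $x\ge4$, it follows that $\E[W_\tau\1\{\tau<n\}]\le16h\,\E N_n(s)$.

On $\{\tau<n\}$ and for $j\ge0$, let $U_j$ be the value of $W_{t-1}/W_\tau$ at the $(j+1)$th visit $t$ after $\tau$, with $U_j=0$ if there is no such visit. By optional stopping, $\E[U_j\,|\,\F_\tau]\le1$ and $\E[\sqrt{U_j}\,|\,\F_\tau]\le(1-h)^j$. Also, $W_{t-1}\le e^B$ implies $U_j\le e^B$. Now
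\[
\sum_{j\ge0}\E\big[U_j\1\{U_j\le e^B\}\,\big|\,\F_\tau\big]\le\sum_{j\ge0}\min\{1,e^{B/2-hj}\}\le\frac{B/2+2}{h}.
\]
The terms with $t>\tau$ thus contribute at most $(8B+32)\,\E N_n(s)$.
\end{proof}

\section*{Appendix B: Inequalities for words and tables}
\renewcommand{\thesection}{B}\setcounter{equation}{0}

An integer $g\ge1$ is a \emph{period} of $w$ if $w_i=w_{i+g}$ whenever both symbols exist. The distance between two visits to $w$ is a period of $w$. The theorem of Fine and Wilf \cite{FW} implies that a word with periods $g$ and $g'$, and of length at least $g+g'$, has period $\gcd(g,g')$.

\begin{lemma}\label{lem:long}
If $|w|\ge2n$ and $t\le n$, then $\Delta_t(w)\le1+\log n$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_N$ be the visits in $[1,t]$. For $i\ge2$, the number $g_i=t_i-t_1<n$ is a period of $w$, and the symbol preceding $w$ at the visit $t_i$ is $w_{g_i}$. By the Fine--Wilf theorem, $w_{g_i}=w_{g_j}$ for all $i,j\ge2$. So all visits, except possibly the first, lie in one row of the table. The mutual information $\Delta_t(w)/N$ is at most the entropy of the row frequencies, which is at most $(1+\log N)/N$.
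\end{proof}

\begin{lemma}\label{lem:count}
Among the words of length less than $2n$ that are visited in $[1,n]$, at most $3n$ have two different outcomes in $[1,n]$. For every integer $G\ge1$, at most $3nG$ of them have a period at most $G$.
\end{lemma}

\begin{proof}
A word with two different outcomes is a branching node of the prefix tree formed by the suffixes of $X_{2-2n}^n$. This tree has at most $3n$ leaves, hence fewer than $3n$ branching nodes.

For the second assertion, we count words according to their first visit $t$. The times $t\le G$ account for at most $2nG$ words. For $t>G$, let $v$ be the longest word counted at time $t$, and let $g\le G$ be a period of $v$. The other words counted at time $t$ are suffixes of $v$. The suffixes of length at most $|v|-g$ were already visited at time $t-g\ge1$. So at most $g$ words are counted at time $t$.
\end{proof}

\begin{lemma}\label{lem:table}
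Let $\Delta$ and $\rho$ be as in \eqref{eq:table}.
\begin{enumerate}
\item Deleting one observation from the table lowers $\Delta$ by at most $\log\rho+2$.
\item If $m=2$ and $\rho\ge2$, then $|\Delta-r\log\rho|\le4r$, where $r$ is an entry at which $\rho$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\phi(x)=x\log x$,
\[
\Delta=\sum_{a,b}\phi(n_{ba})-\sum_b\phi(n_{b\cdot})-\sum_a\phi(n_{\cdot a})+\phi(n_{\cdot\cdot}).
\]
The first assertion follows from $\log j\le\phi(j)-\phi(j-1)\le\log j+1$ for integers $j\ge1$.

For the second, put $e_{ba}=n_{b\cdot}n_{\cdot a}/n_{\cdot\cdot}$. In a $2\times2$ table all four differences $n_{ba}-e_{ba}$ have the same absolute value $u$, and here $u\le r$. The entry $r$ contributes $r\log\rho$ to $\Delta$. Each of the two adjacent entries has $n_{ba}=e_{ba}-u$, and contributes a number in $[-u,0]$. The row and the column of the entry $r$ each have sum at most $n_{\cdot\cdot}/\rho\le n_{\cdot\cdot}/2$. So the opposite entry has $e_{ba}\ge n_{\cdot\cdot}/4$ and $n_{ba}=e_{ba}+u$, and its contribution lies between $0$ and $n_{ba}u/e_{ba}\le4u$.
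\end{proof}

\end{document}
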